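\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{A short proof of a Brooks-type theorem for local edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Aboulker, Brettell, Havet, Marx and Trotignon proved that, for $k \geq 3$, a $k$-connected graph in which no two vertices are joined by more than $k$ edge-disjoint paths is $k$-colourable, unless it is complete or an odd wheel.
  We give a short proof that relies only on Menger's theorem.
  Earlier proofs replace one side of an edge cut by a clique and apply induction.
  We replace it by a single edge, chosen so that the resulting graph is not $k$-edge-connected.
  With one further lemma, we also obtain the theorem of Stiebitz and Toft, in which the connectivity hypothesis is dropped.
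\end{abstract}

\section{Introduction}

We are concerned with $k$-colouring a graph in which any two vertices can be separated by deleting at most $k$ edges.
The simplest such graphs are those of maximum degree at most $k$, and for these the answer is classical.

\begin{theorem}[Brooks~\cite{Brooks}]
  For $k \geq 3$, every connected graph of maximum degree at most $k$, other than $K_{k+1}$, is $k$-colourable.
\end{theorem}

For distinct vertices $x$ and $y$ of a graph $G$, let $\lambda(x,y)$ be the largest number of edge-disjoint $xy$-paths, and let $\lambda(G)$ be the largest value of $\lambda(x,y)$.
In the terminology of Aboulker, Brettell, Havet, Marx and Trotignon~\cite{ABHMT}, a graph with $\lambda(G) \leq k$ has \emph{maximal local edge-connectivity~$k$}.
Such a graph may have many vertices of large degree.
One example, for $k=3$, is an \emph{odd wheel}, which consists of an odd cycle and one more vertex adjacent to the whole cycle.
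Our aim is to give a simpler proof of the main theorem of~\cite{ABHMT}.

\begin{theorem}[{\cite[Theorem~1.2]{ABHMT}}]
  \label{main}
  Let $k \geq 3$, and let $G$ be a $k$-connected graph with $\lambda(G) \leq k$.
  Then $G$ fails to be $k$-colourable precisely when it is a complete graph or an odd wheel.
\end{theorem}

Without the connectivity hypothesis there are more exceptions.
Take disjoint graphs $G_1$ and $G_2$ with edges $u_1v_1$ and $u_2v_2$, respectively.
Their \emph{Haj\'os join} with respect to $(u_1,v_1)$ and $(u_2,v_2)$ is formed by removing these two edges, merging $u_1$ with $u_2$, and inserting the edge $v_1v_2$.
Let $\mathcal{H}_k$ be the smallest class that is closed under Haj\'os joins and contains $K_{k+1}$ and, if $k=3$, all odd wheels.
Our argument also yields the next theorem, which is due to Aboulker et al.~\cite[Theorem~1.3]{ABHMT} for $k=3$, and to Stiebitz and Toft~\cite{ST} for $k \geq 4$.

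\begin{theorem}
  \label{general}
  Let $k \geq 3$, and let $G$ be a graph with $\lambda(G) \leq k$.
  Then $G$ is $k$-colourable if and only if none of its blocks belongs to $\mathcal{H}_k$.
\end{theorem}

\noindent
There are also versions for hypergraphs~\cite{SST}, for digraphs~\cite{AAC} and, in the $2$-connected case, for list colouring~\cite{BB}.

Let us recall how the proofs in~\cite{ABHMT} and~\cite{ST} proceed.
Both separate two vertices of degree more than $k$ by a $k$-edge cut, and replace one side of the cut by a copy of $K_k$.
In order to apply induction, they must show that the new graph inherits both the vertex-connectivity and the bound on $\lambda$, which involves rerouting many paths at once.
In addition, Aboulker et al.\ use Brooks' theorem, and an uncrossing argument that finds a cut whose edges form a matching and which isolates one vertex of large degree.
Stiebitz and Toft use Gallai's theorem on the vertices of degree $k$ in a critical graph~\cite{Gallai}, and Toft's decomposition of critical graphs along $k$-edge cuts~\cite{Toft}.

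We need none of these steps.
To combine colourings across a $k$-edge cut, it is enough that, on each side, some two ends of the cut receive different colours.
This can be forced by adding a single edge $xy$ to that side, and the bound on $\lambda$ is then preserved because one path through the other side can stand in for $xy$.
The point is to choose $x$ and $y$ well: among any three ends, some two give a graph that is not $k$-edge-connected.
Such a graph, if it is $2$-connected, is $k$-colourable for an elementary reason.

This three-vertex argument, Lemma~\ref{key}, is the new ingredient.
The other lemmas are known, and we credit and prove each of them where it appears.
Deleting part of a graph and joining two of its neighbours is itself a familiar device; see, for example, Rabern's proof of Brooks' theorem~\cite{Rabern}.

After fixing notation in Section~\ref{prelims}, we prove Theorem~\ref{main} in Section~\ref{proofs}.
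The last part of that section treats Theorem~\ref{general}, and is not needed for Theorem~\ref{main}.

\section{Preliminaries}
\label{prelims}

Graphs are finite and simple, colourings are proper, and the parts of a partition are non-empty.
For $X \subseteq V(G)$, we write $d_G(X)$, or $d(X)$, for the number of edges \emph{leaving} $X$, that is, with exactly one end in $X$.
We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.
Thus, for a partition $(X,Y)$ of $V(G)$, the edges leaving $X$ have their ends in $N(Y) \subseteq X$ and $N(X) \subseteq Y$.
The graph $G+xy$ is obtained by adding the edge $xy$, unless it is already present.
A vertex adjacent to all the others is \emph{dominating}.

A graph is \emph{$k$-connected} if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted.
It is \emph{$k$-edge-connected} if it has at least two vertices and $d(X) \geq k$ for every partition $(X,Y)$ of its vertex set.
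We use Menger's theorem in the following form: $\lambda(x,y)$ is the minimum of $d(X)$ over all sets $X$ that contain $x$ but not $y$.

\section{Colouring graphs with maximal local edge-connectivity~$k$}
\label{proofs}

We begin by combining colourings across a small edge cut.
The case $d(X)<k$ of the next lemma goes back to Dirac~\cite{Dirac}, and the case $d(X)=k$ to Toft~\cite{Toft} and Gallai (see~\cite[Section~2]{ST}, and also~\cite[Lemma~3.3]{ABHMT}).
A standard averaging argument handles both.

\begin{lemma}
  \label{glue}
  Let $G$ be a graph that is not $k$-colourable, and let $(X,Y)$ be a partition of $V(G)$ with $d(X) \leq k$.
  Let $\phi$ and $\psi$ be $k$-colourings of $G[X]$ and $G[Y]$, respectively.
  Then $d(X)=k$, and either $\phi$ is constant on $N(Y)$ or $\psi$ is constant on $N(X)$.
\end{lemma}

\begin{proof}
  Label each edge $xy$, where $x \in X$ and $y \in Y$, by the pair $(\phi(x),\psi(y))$.
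  Call this edge \emph{bad} for a permutation $\sigma$ of the colours if $\phi(x)=\sigma(\psi(y))$.
  Every permutation has a bad edge, as $G$ is not $k$-colourable, while the average number of bad edges is $d(X)/k \leq 1$.
  So $d(X)=k$, and every permutation has exactly one bad edge.

  If the labels of two edges differed in both coordinates, then some permutation would make both edges bad.
  Hence any two labels agree in some coordinate.
  If $\phi$ is not constant on $N(Y)$, then there are labels $(a,b)$ and $(a',b)$ with $a \neq a'$.
  Every label differs from one of these in its first coordinate, so its second coordinate is $b$.
  Thus $\psi$ is constant on $N(X)$.
\end{proof}

The following consequence was observed by Stiebitz and Toft~\cite[Section~3]{ST}.

\begin{lemma}
  \label{critical}
  Let $k \geq 3$, and let $G$ be a $2$-connected graph with $\lambda(G) \leq k$ that is not $k$-colourable.
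  Then $G$ is $k$-edge-connected, and all its proper subgraphs are $k$-colourable.
\end{lemma}

\begin{proof}
  Let $H$ be a minimal subgraph of $G$ that is not $k$-colourable.
  By Lemma~\ref{glue}, $H$ is $k$-edge-connected.
  Suppose that $H \neq G$.
  Then two distinct vertices $x$ and $y$ of $H$ are joined by a path that uses no edge of $H$.
  Indeed, if $H$ is spanning, take an edge not in $H$; otherwise, take a path through a component of $G-V(H)$, which has two neighbours in $H$ by $2$-connectivity.
  Now $\lambda(x,y) \geq k+1$ in $G$, a contradiction.
\end{proof}

We come to the main step, which shows that, in a $3$-connected graph, the constant colourings in Lemma~\ref{glue} can be avoided.

\begin{lemma}
  \label{key}
  Let $k \geq 3$, and let $G$ be a $3$-connected graph with $\lambda(G) \leq k$.
  Let $(X,Y)$ be a partition of $V(G)$ such that $|X| \geq 2$ and both $G[X]$ and $G[Y]$ are connected.
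  Then $G[X]$ has a $k$-colouring that is not constant on $N(Y)$.
\end{lemma}

\begin{proof}
  Suppose first that $G[X]$ is $2$-connected.
  The set $N(Y)$ is either $X$ or a vertex cut of $G$, so it has at least three vertices.
  Choose three, and separate two of them by a set $Z \subseteq V(G)$ with $d(Z) \leq k$.
  Replacing $Z$ by its complement if necessary, we can name the three vertices so that $x,y \in Z$ and $z \notin Z$.
  Let $H=G[X]+xy$.

  As $G[Y]$ is connected, any two vertices of $N(Y)$ are joined by a path with no edge in $G[X]$.
  Such an $xy$-path can replace the edge $xy$ in any family of edge-disjoint paths of $H$, so $\lambda(H) \leq k$.
  Such an $xz$-path uses an edge leaving $Z$, whereas $xy$ does not leave $Z$, so $d_H(Z \cap X) \leq k-1$.
  Thus $H$ is $2$-connected but not $k$-edge-connected.
  By Lemma~\ref{critical}, it has a $k$-colouring, and this gives different colours to $x$ and $y$.

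  We deduce the remaining cases by induction on $|X|$.
  If $|X|=2$, then $N(Y)=X$, since all degrees are at least $3$, and we use two different colours.
  So assume that $G[X]$ has a cut-vertex $c$.
  Write $G[X]$ as the union of connected graphs $G[X_1]$ and $G[X_2]$, each with at least two vertices, where $X_1 \cap X_2=\{c\}$.
  As $G-c$ is connected, every component of $G[X]-c$ has a neighbour in $Y$, so $Y_i=V(G) \setminus X_i$ induces a connected graph for $i \in \{1,2\}$.
  By induction, $G[X_i]$ has a $k$-colouring in which some $x_i \in N(Y_i)$ is coloured differently from $c$.
  Since $x_i \neq c$, we have $x_i \in N(Y)$.
  Rename the colours so that $c$ has colour~$3$ in both colourings and $x_i$ has colour~$i$.
  The union of the two colourings is as required.
\end{proof}

Lemmas~\ref{glue} and~\ref{key} deal with all graphs that have two vertices of degree more than $k$.
For the other graphs we use the greedy argument of Lov\'asz~\cite{Lovasz}, as in~\cite[Lemma~3.1]{ABHMT}.

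\begin{proposition}
  \label{dominating}
  Let $k \geq 3$, and let $G$ be a $3$-connected graph with $\lambda(G) \leq k$ that is not $k$-colourable.
  Then $G$ has a dominating vertex $h$, and all other vertices have degree at most $k$.
\end{proposition}

\begin{proof}
  Suppose that two vertices $u$ and $v$ have degree more than $k$.
  Choose a partition $(X,Y)$ of $V(G)$ with $u \in X$ and $v \in Y$ for which $d(X)$ is minimum.
  Then $d(X) \leq k$, so $X \neq \{u\}$ and $Y \neq \{v\}$.
  Both $G[X]$ and $G[Y]$ are connected, since moving a component containing neither $u$ nor $v$ to the other side would decrease $d(X)$.
  Applying Lemma~\ref{key} to $(X,Y)$ and to $(Y,X)$, we obtain colourings that contradict Lemma~\ref{glue}.

  Hence, if $h$ is a vertex of maximum degree, all other vertices have degree at most $k$.
  Suppose that $h$ is not dominating.
  Then there is a path $hzw$ with $h$ and $w$ non-adjacent, and $G-\{h,w\}$ is connected.
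  Give $h$ and $w$ the same colour, and colour the other vertices greedily, in order of non-increasing distance from $z$ in $G-\{h,w\}$.
  Each vertex other than $z$ has an uncoloured neighbour when its turn comes, and $z$ has two neighbours of the same colour.
  So $k$ colours suffice, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  A $k$-connected complete graph has more than $k$ vertices, so it is not $k$-colourable.
  An odd wheel is $k$-connected only if $k \leq 3$, and it is not $3$-colourable.

  Conversely, suppose that $G$ is not $k$-colourable, and take $h$ as in Proposition~\ref{dominating}.
  Then $G-h$ is $(k-1)$-connected, has maximum degree at most $k-1$, and is not $(k-1)$-colourable.
  If $k=3$, then $G-h$ is an odd cycle, so $G$ is an odd wheel.
  If $k \geq 4$, then Proposition~\ref{dominating}, with $k-1$ in place of $k$, shows that $G-h$ has a dominating vertex, and hence at most $k$ vertices.
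  So $G$ has at most $k+1$ vertices and, not being $k$-colourable, is $K_{k+1}$.
\end{proof}

\subsection*{Dropping the connectivity hypothesis}

Proposition~\ref{dominating} assumes only $3$-connectivity, so for Theorem~\ref{general} it remains to consider $2$-vertex cuts.
We use the following observation.
\begin{itemize}
  \item[$(*)$] Let a $2$-connected graph $G$ be the union of edge-disjoint subgraphs $A$ and $B$, each with at least three vertices, where $V(A) \cap V(B)=\{x,y\}$.
  Then $A$ and $B$ are connected, $A+xy$ is $2$-connected, and $\lambda(A+xy) \leq \lambda(G)$.
\end{itemize}
Indeed, for any vertex $c$ of $A$, the graph $G-c$ is connected, so every vertex of $A-c$ has a path in $A-c$ to $x$ or $y$.
Thus $A+xy$ is $2$-connected, and so $A$ is connected.
By symmetry $B$ is connected, and an $xy$-path in $B$ can replace the edge $xy$.

The next lemma, and the idea of its proof, are from~\cite[Section~3]{ST}; the case $k=3$ is implicit in~\cite{ABHMT}.

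\begin{lemma}
  \label{hajos}
  Let $k \geq 3$, and let $G$ be a $2$-connected graph with $\lambda(G) \leq k$ that is neither $k$-colourable nor $3$-connected.
  Then $G$ is a Haj\'os join of smaller $2$-connected graphs $G_1$ and $G_2$, each of which satisfies $\lambda(G_i) \leq k$ and is not $k$-colourable.
\end{lemma}

\begin{proof}
  As $G$ has at least four vertices, it has a $2$-vertex cut $\{x,y\}$, and we can write $G=A \cup B$ as in $(*)$.
  Colourings of $A+xy$ and $B+xy$ could be combined, so we may assume that $A+xy$ is not $k$-colourable.
  All proper subgraphs of $G$ are $k$-colourable by Lemma~\ref{critical}, so $xy \notin E(G)$.
  Moreover, $A+xy$ is $k$-edge-connected, by $(*)$ and Lemma~\ref{critical}.
  Hence a cut of at most $k$ edges that separates $x$ from $y$ in $G$ contains at least $k-1$ edges of $A$, and so at most one edge of $B$.
  Since $B$ is connected, it has an edge $e=v_1v_2$ whose deletion leaves two components, $B_1$ containing $x$ and $v_1$, and $B_2$ containing $y$ and $v_2$.
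  As $e \neq xy$, we may assume by symmetry that $v_1 \neq x$.

  Let $F_1=B_1$ and $F_2=A \cup B_2$.
  These graphs are $k$-colourable, they meet only in $x$, and they contain all edges of $G$ except $e$.
  Let $G_i=F_i+xv_i$ for $i \in \{1,2\}$.
  Suppose that $G_i$ has a $k$-colouring, and fix a $k$-colouring of $F_{3-i}$.
  Since $k \geq 3$, we can rename the colours of $G_i$ so that the two colourings agree on $x$ and give different colours to $v_1$ and $v_2$.
  This colours $G$, a contradiction.
  So $G_i$ is not $k$-colourable; in particular, it has at least four vertices, and $xv_i \notin E(F_i)$.
  Thus $G$ is the Haj\'os join of $G_1$ and $G_2$ with respect to $(x,v_1)$ and $(x,v_2)$.
  Finally, applying $(*)$ to $F_i$ and the graph formed by $F_{3-i}$ and $e$ shows that $G_i$ is $2$-connected and $\lambda(G_i) \leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
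  In a colouring of a Haj\'os join, one end of the new edge is coloured differently from the merged vertex, and this gives a colouring of one of the two joined graphs.
  Hence no member of $\mathcal{H}_k$ is $k$-colourable.
  Since a graph is $k$-colourable if and only if its blocks are, it remains to show that every $2$-connected graph $G$ with $\lambda(G) \leq k$ that is not $k$-colourable lies in $\mathcal{H}_k$.

  By Lemma~\ref{hajos} and induction on $|V(G)|$, we may assume that $G$ is $3$-connected.
  By Theorem~\ref{main}, we may then assume that $k \geq 4$.
  Take $h$ as in Proposition~\ref{dominating}, so $G-h$ is $2$-connected, has maximum degree at most $k-1$, and is not $(k-1)$-colourable.
  If $G-h$ were not $3$-connected, then, by Lemmas~\ref{hajos} and~\ref{critical}, it would be a Haj\'os join of two $(k-1)$-edge-connected graphs.
  The merged vertex would have degree at least $2(k-2)>k-1$, which is impossible.
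  So $G-h$ is $3$-connected, and Proposition~\ref{dominating} gives it a dominating vertex.
  As before, $G=K_{k+1}$.
\end{proof}

In~\cite{ABHMT}, the case $k=3$ is stated for the class $\mathcal{W}$ of graphs built from an odd wheel by successive Haj\'os joins with odd wheels.
It is noted there that $\mathcal{W}$ is closed under Haj\'os joins, so that $\mathcal{W}=\mathcal{H}_3$; we supply the details.
Let $G$ be the join of $G_1,G_2 \in \mathcal{W}$ with respect to $(u_1,v_1)$ and $(u_2,v_2)$, and use induction on $|V(G_2)|$.
If $G_2$ is an odd wheel, then $G \in \mathcal{W}$.
Otherwise, $G_2$ is the join of smaller graphs $A,B \in \mathcal{W}$ with respect to some $(a,a')$ and $(b,b')$.
Up to exchanging $A$ and $B$, there are two cases.
\begin{itemize}
  \item If $u_2v_2$ is an edge of $A$ other than $aa'$, join $G_1$ and $A$ with respect to $(u_1,v_1)$ and $(u_2,v_2)$, and then join the result and $B$ with respect to $(a,a')$ and $(b,b')$.
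  \item If $(u_2,v_2)=(a',b')$, join $G_1$ and $A$ with respect to $(u_1,v_1)$ and $(a',a)$, and then join the result and $B$ with respect to $(a,v_1)$ and $(b,b')$.
\end{itemize}
In each case we obtain $G$, so $G \in \mathcal{W}$ by two applications of the induction hypothesis.

\begin{thebibliography}{99}

\bibitem{AAC}
P.~Aboulker, G.~Aubian, and P.~Charbit.
\newblock Digraph colouring and arc-connectivity.
\newblock arXiv:2304.04690, 2023.

\bibitem{ABHMT}
P.~Aboulker, N.~Brettell, F.~Havet, D.~Marx, and N.~Trotignon.
\newblock Coloring graphs with constraints on connectivity.
\newblock {\em J. Graph Theory}, 85(4):814--838, 2017. arXiv:1505.01616.

\bibitem{BB}
S.~Bastida and N.~Brettell.
\newblock A Brooks-type theorem for the $k$-choosability of graphs with maximum local edge-connectivity $k$.
\newblock arXiv:2603.17113, 2026.

\bibitem{Brooks}
R.~L. Brooks.
\newblock On colouring the nodes of a network.
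\newblock {\em Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{Dirac}
G.~A. Dirac.
\newblock The structure of $k$-chromatic graphs.
\newblock {\em Fund. Math.}, 40:42--55, 1953.

\bibitem{Gallai}
T.~Gallai.
\newblock Kritische Graphen I.
\newblock {\em Publ. Math. Inst. Hungar. Acad. Sci.}, 8:165--192, 1963.

\bibitem{Lovasz}
L.~Lov\'asz.
\newblock Three short proofs in graph theory.
\newblock {\em J. Combin. Theory Ser. B}, 19:269--271, 1975.

\bibitem{Rabern}
L.~Rabern.
\newblock Yet another proof of Brooks' theorem.
\newblock arXiv:1409.6812, 2014.

\bibitem{SST}
T.~Schweser, M.~Stiebitz, and B.~Toft.
\newblock Coloring hypergraphs of low connectivity.
\newblock arXiv:1806.08567, 2018.

\bibitem{ST}
M.~Stiebitz and B.~Toft.
\newblock A Brooks type theorem for the maximum local edge connectivity.
\newblock {\em Electron. J. Combin.}, 25(1):\#P1.50, 2018. arXiv:1603.09187.

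\bibitem{Toft}
B.~Toft.
\newblock {\em Some contributions to the theory of colour-critical graphs}.
\newblock PhD thesis, University of London, 1970.

\end{thebibliography}

\end{document}
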